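\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Cohomology of Vinberg representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\Q{\text{\bf Q}}
\def\C{\text{\bf C}}
\def\arrow{\rightarrow}
\def\h{\mathfrak{h}}
\def\g{\mathfrak{g}}
\def\bb{\mathfrak{b}}
\def\t{\mathfrak{t}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cW{\mathcal{W}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tmf}{tmf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

For a representation $V$ of a reductive group $G$ in characteristic
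$p$, or over the integers, the ring of invariants is only the degree-zero
part of the cohomology ring $H^*(G,O(V))$. We describe that whole ring
for the representations that come from principal gradings of reductive
Lie algebras, away from the primes dividing the order of the grading.
The examples include the adjoint representation, binary quartics,
ternary cubics, trivectors in nine variables, and the half-spin
representation of $\Spin(16)$. For several of them, the answer turns out
to be a ring from stable homotopy theory.

Our starting point is Totaro's work on the adjoint representation $\h$
of a reductive group $H$. He identified $H^*(H,O(\h))$ with the Hodge
cohomology of the stack $BH$. He also proved that its part of positive
degree vanishes exactly at the non-torsion primes
\cite[Theorem 0.1]{Totaro}, extending results of Andersen-Jantzen
and Donkin \cite{AJ, Donkin}. In characteristic zero,
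Vinberg showed that the invariant theory of $\h$ extends to the action of $G$
on $V=\h_1$, for a grading $\h=\oplus_{i\in \Z/m}\h_i$ with $\Lie G=\h_0$
\cite{Vinberg}. The grading is {\it principal }if $V$ contains a regular
nilpotent element $e$. Every grading for which $V$ has stable vectors
is principal \cite[section 5.3]{RLYG}.

Kostant's slice for a principal grading is an affine subspace
$S_V\subset V$ through $e$, stable under a maximal unipotent subgroup $U_G$
of $G$. (Section \ref{notation} has the definitions.) In characteristic zero,
$U_G$ acts freely on $S_V$, and the quotient is $\Spec O(V)^G$,
by Kostant and Panyushev \cite{Kostant63, Kostant78, Panyushev}. There
are extensions to good characteristic for gradings \cite{Levy, RLYG},
and to base rings without certain small primes for the adjoint representation
\cite{Riche, AFV, BC}. At small primes the action need not be
free, so that the quotient is a stack. Our main result says that
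this stack carries all the higher cohomology (Theorem \ref{main}):

\begin{theorem}
Let $(G,V)$ be the representation associated to a principal
$\Z/m$-grading of a split reductive group. After inverting $m$,
restriction to the slice is an isomorphism of bigraded rings
$$H^*(G,O(V))\cong H^*(U_G,O(S_V)).$$
\end{theorem}

No bad primes or torsion primes are excluded, apart from those
dividing $m$. For $m=1$ nothing is inverted, and the theorem expresses
the Hodge cohomology of $BH$ over $\Z$ in terms of Kostant's slice
(Corollary \ref{hodge}).

One consequence is an exact vanishing criterion (Theorem \ref{vanishing}).
Totaro's theorem is the case $m=1$.

\begin{theorem}
Let $(G,V)$ come from the principal inner $\Z/m$-grading of a split reductive
group $H$, over a field $k$ in which $m$ is invertible. Then
$H^{>0}(G,O(V))=0$ if and only if the Chow ring $CH^*(H)\otimes k$
has no indecomposable element whose degree is a multiple of $m$.
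\end{theorem}

For instance, in characteristic $p\neq 3$,
the ring of functions on $\Lambda^3k^9$ has higher $SL(9)$-cohomology
exactly when $p$ is 2 or 5. We also find that, away from 2,
the cohomology of $\Spin(16)$ with coefficients in the functions
on its half-spin representation is the Hodge cohomology of $BE_8$
(Theorem \ref{symmetric}).

When the vectors of $V$ define curves of genus one, we get a complete
calculation. Let $V_2$, $V_3$, and $V_5$ be the $\Z$-modules of binary
quartics, of ternary cubics, and of $5\times 5$ alternating matrices of linear
forms in five variables. Let $E_2^{*,*}$ be the $E_2$ term of the Adams-Novikov
spectral sequence for the spectrum $\tmf$ of topological modular forms.
This ring is completely known \cite{Bauer}, and it has 2-torsion and 3-torsion
in arbitrarily high cohomological degrees. We prove
(Theorem \ref{genusone}):

\begin{theorem}
For all $i$ and $d$, there are isomorphisms, compatible with products,
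\begin{align*}
H^i(SL(2),S^d(V_2^*))[1/2]&\cong E_2^{i,4d}[1/2],\\
H^i(SL(3),S^d(V_3^*))[1/3]&\cong E_2^{i,2d}[1/3],\\
H^i(SL(5)\times SL(5),S^{5d}(V_5^*))[1/5]&\cong E_2^{i,2d}[1/5].
\end{align*}
\end{theorem}

For $i=0$, this is the classical relation between invariants
of genus one curves and modular forms, which Fisher established in every
characteristic \cite{Fisher}. The statements for $i>0$ appear to be new.

The proof of the main theorem uses neither good filtrations nor the
classification of gradings. We first treat the adjoint representation,
by an induction on degree. That result yields a retraction of $[V/G]$
onto the slice, which gives surjectivity. A transfer along a family
of Hessenberg varieties gives injectivity. At primes dividing $m$ we prove
surjectivity, but we do not determine the kernel. We also do not treat
gradings that are not principal.

\section{Notation}
\label{notation}

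We identify a finitely generated projective module with the associated
vector group. If a flat affine group scheme $K$ acts on an affine scheme $Y$,
then $H^*(K,O(Y))$ is the cohomology of the structure sheaf of the stack
$[Y/K]$. It is computed by the Hochschild complex, whose $n$th term
is $O(K^n\times Y)$ \cite[I.4.16]{Jantzen}. Taking invariants
under a diagonalizable group is exact. So we may divide $K$ by a central
diagonalizable subgroup that acts trivially on $Y$, without changing
the cohomology.

We often use the following case of Nakayama's lemma for graded rings.

\begin{lemma}
\label{nakayama}
Let $f$ be a $G_m$-equivariant morphism between affine spaces over a ring $R$,
on both of which $G_m$ acts linearly with positive weights. If the fiber of $f$
over the origin is finite over $R$, then $f$ is finite. If the derivative
of $f$ at the origin is an isomorphism, then so is $f$.
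\end{lemma}

Let $H$ be a split reductive group over $\Z$ with a pinning
$(T,B,\{e_{\alpha}\})$, and let $\t\subset\bb\subset\h$ be the Lie algebras.
Let $U$ be the unipotent radical of the Borel subgroup {\it opposite }to $B$.
The adjoint group $H_{\ad}$ acts on $\h$, and we also view $U$
as a subgroup of $H_{\ad}$. Let $\rho\colon G_m\arrow T_{\ad}$ be the
cocharacter that pairs to 1 with every simple root. It defines the grading
by height, $\h=\oplus_i\h(i)$. Put
$$e=\sum_{\alpha\text{ simple}}e_{\alpha},\qquad S=e+\h(\leq 0).$$
The group $U$ preserves $S$. Let $G_m$ act on $S$ and $U$ by
$$t*x=t\Ad(\rho(t)^{-1})x,\qquad t*u=\rho(t)^{-1}u\rho(t).$$
Then $S$ and $U$ are affine spaces with positive weights, with origins
$e$ and $1$. This gives $H^*(U,O(S))$ a second grading, indicated
by a subscript. The homomorphism
$$U\rtimes G_m\arrow H_{\ad}\times G_m,\qquad (u,t)\mapsto (u\rho(t)^{-1},t)$$
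is compatible with the inclusion $S\subset \h$, where the last $G_m$ acts
on $\h$ by scalars. Hence restriction maps $H^i(H,S^d(\h^*))$
to $H^i(U,O(S))_d$.

To define the principal gradings, let $\vartheta$ be an automorphism of $H$
of finite order $r$ that preserves the pinning, and let $m$ be a positive
multiple of $r$. The grading will be called {\it inner }if $\vartheta=1$.
We work over the subring $R_0=\Z[1/r,\zeta]$ of $\C$, where
$\zeta$ is a primitive $r$th root of unity. Thus $R_0=\Z$ in the inner case.
The group scheme $\mu_m$ over $R_0$ acts on $H_{\ad}$ and on $\h$ by
$$\theta(z)=\Int(\rho(z))\circ\vartheta^j,\qquad\text{where }z^{m/r}=\zeta^j.$$
Let $G$ be the identity component of $(H_{\ad})^{\theta}$, and let $V$
be the summand of $\h$ on which $\theta(z)$ acts as the scalar $z$.
Then $e$ is in $V$. Over $\C$, every grading of a semisimple Lie algebra
with a regular nilpotent element in degree 1 is conjugate to one of these
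\cite[section 3]{Panyushev}.

The group $G$ is reductive over $R_0$
\cite[A.8.10, A.8.12]{CGP}, \cite[Proposition 3.1.3]{Conrad}. The centralizer
of $\rho$ in $G$ is the split torus $T_G=(T_{\ad})^{\vartheta}$. So
$B_G=T_G\ltimes U_G$ is a Borel subgroup of $G$, where $U_G=U^{\theta}$.
The {\it slice }is
$$S_V=S\cap V=e+V(\leq 0).$$
It is stable under $U_G\rtimes G_m$, and as above, restriction
maps $H^i(G,S^d(V^*))$ to $H^i(U_G,O(S_V))_d$.

Finally, let $N$ be the number of connected components of the stabilizer
in $G_{\C}$ of a general vector in $V_{\C}$. Lemma \ref{components} shows
that every prime factor of $N$ divides $m$.

\section{The adjoint representation}

\begin{theorem}
\label{adjoint}
Let $H$ be a split reductive group. Over any commutative ring, the restriction
$$H^*(H,O(\h))\arrow H^*(U,O(S))$$
is an isomorphism.
\end{theorem}

Totaro showed that $H^i(BH,\Omega^j)\cong H^{i-j}(H,S^j(\h^*))$ over any
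commutative ring \cite[Corollary 2.2]{Totaro}. So we obtain:

\begin{corollary}
\label{hodge}
Over any commutative ring, $H^i(BH,\Omega^j)\cong H^{i-j}(U,O(S))_j$.
In particular, this group is zero unless $j\leq i\leq 2j$.
\end{corollary}

The last statement holds because the $n$th term of the normalized
Hochschild complex for $U$ lies in degrees at least $n$.
As an example, take $H=PGL(2)$ over a field $k$ of characteristic 2.
Then $U=G_a$ acts on $S=A^2$ by $(a,b)\mapsto (a,b+au+u^2)$, and the
stabilizer of $e$ is $\alpha_2$. This failure of freeness accounts for the
higher cohomology that Totaro found for $SO(3)$.

The proof of Theorem \ref{adjoint} uses the Grothendieck-Springer
resolution. Let $X=H/B$, and let $\widetilde{\h}=H\times^B\bb$ be the
scheme of pairs $(x,gB)$ in $\h\times X$ with $\Ad(g^{-1})x\in\bb$.
Let $Z$ be its intersection with $S\times X$. The following description
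of $Z$ is well known in characteristic zero.

\begin{lemma}
\label{cover}
Over $\Z$, the map $(u,y)\mapsto (\Ad(u)y,uB)$ is an isomorphism
$U\times (e+\t)\arrow Z$. The projection $Z\arrow S$ is finite,
and so is the action map $U\times S\arrow S\times S$.
\end{lemma}

\begin{proof}
We first show that $Z$ lies over the open cell $UB/B$. This can be checked
on geometric points. Let $G_m$ act on $X$ through $\rho^{-1}$. The set $D$
of points of $Z$ that are not over the open cell is closed and $G_m$-stable.
Since $X$ is projective, each point of $D$ has a limit in $D$ as $t\to 0$.
The limit is a fixed point, and so it has the form $(e,wB)$ with $w$
in the Weyl group. The condition $e\in\Ad(w)\bb$ says that $w^{-1}$ takes
every simple root to a positive root. So $w=1$, and $D$ must be empty.

Thus $Z$ is the scheme of pairs $(x,u)$ in $S\times U$ such that
$\Ad(u^{-1})x$ lies in $S\cap\bb=e+\t$. That gives the first statement.
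In particular, $Z$ is affine as well as projective over $S$, hence finite.
The stabilizer of $e$ in $U$ is a closed subscheme of the fiber
of $Z$ over $e$, and so it is finite over $\Z$. The action map is therefore
finite, by Lemma \ref{nakayama}.
\end{proof}

\begin{proof}
(Theorem \ref{adjoint})
Both Hochschild complexes over $\Z$ are complexes of free abelian groups.
So it suffices to work over $\Z$. Consider the morphism of stacks
$$\cK=[S/(U\rtimes G_m)]\arrow \cY=[\h/(H_{\ad}\times G_m)].$$
The characters of $G_m$ give line bundles $O(d)$, with
$$H^*(\cY,O(d))=H^*(H,S^d(\h^*)),\qquad H^*(\cK,O(d))=H^*(U,O(S))_d.$$
Let $C_d$ be the cone of $R\Gamma(\cY,O(d))\arrow R\Gamma(\cK,O(d))$.
We have to show that $C_d=0$ for all $d$. For $d<0$ this holds because
both complexes are zero.

Let $\cY'\arrow\cY$ and $\cK'\arrow\cK$ be the bundles with fiber $X$.
An element of $\h$ defines a vector field on $X$, which gives a section
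of $TX\otimes O(1)$ on $\cY'$. Let $K$ be its Koszul complex,
with $\Omega^j_X\otimes O(-j)$ in degree $-j$. The zero scheme of the section
on $\h\times X$ is $\widetilde{\h}$, and on $S\times X$ it is $Z$.
Both are smooth over $\Z$ of the expected codimension, by Lemma \ref{cover}.
So $K$ resolves the structure sheaf of the zero scheme, both on $\cY'$
and on $\cK'$. It follows that the restriction
\begin{equation}
\label{koszul}
R\Gamma(\cY',K\otimes O(d))\arrow R\Gamma(\cK',K\otimes O(d))
\end{equation}
is the map
$$R\Gamma(B,S^d(\bb^*))\arrow O(e+\t)_d$$
given by the inclusion of $e+\t$ in $\bb$.

This map is an isomorphism, by a weight argument as in
\cite[Theorem 6.1]{Totaro}. Namely, write $B=T\ltimes U^+$. The source
is computed by the $T$-invariants in the Hochschild complex of $U^+$.
The nonzero weights of the coordinate functions on $U^+$ and on $\bb$ are
all negative roots. So those $T$-invariants form the constant cosimplicial
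module $S^d(\t^*)$, which maps isomorphically to $O(e+\t)_d$.

We now compute (\ref{koszul}) a second way. Over every field,
$H^i(X,\Omega^j)=0$ for $i\neq j$ \cite[Proposition II.6.18]{Jantzen}.
Hence the same holds over $\Z$, and $H^j(X,\Omega^j)$ is free of some rank
$b_j$, with $b_0=1$. The group $H_{\ad}$ acts trivially on it, because it does
so over $\C$. Filter $K$ by its terms and push forward to $\cY$ and $\cK$.
We find that the cone of (\ref{koszul}), which is zero,
has a finite filtration with quotients
$$C_d,\quad C_{d-1}^{\oplus b_1},\quad C_{d-2}^{\oplus b_2},\quad\ldots.$$
By induction on $d$, all of these quotients after the first are zero.
So $C_d=0$.
\end{proof}

\section{A retraction onto the slice}

An isomorphism on cohomology does not in general pass to the fixed points
of a group action, whereas an equivariant retraction does. We therefore
turn Theorem \ref{adjoint} into a statement about morphisms of stacks.

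\begin{proposition}
\label{retraction}
For every principal grading, the morphism $[S_V/U_G]\arrow [V/G]$ of stacks
over $R_0$ has a left inverse $\kappa$. Moreover, the composite
$V\arrow [V/G]\arrow [S_V/U_G]$ lifts to a morphism $V\arrow S_V$.
\end{proposition}

One can think of $\kappa$ as an integral form of the quotient map
$V\arrow \Spec O(V)^G$. For the representations in section \ref{curves},
it sends a curve of genus one to its Jacobian.

\begin{proof}
Let $\mu_m$ act on $H_{\ad}$ by $\theta(z)$ and on $\h$ by $z^{-1}\theta(z)$.
These actions preserve $U$ and $S$. The fixed schemes in $\h$, $S$, and $U$
are $V$, $S_V$, and $U_G$. Consider the morphism
$$\iota\colon \cK=[S/(U\rtimes\mu_m)]\arrow \cY=[\h/(H_{\ad}\rtimes\mu_m)]$$
of stacks over $B\mu_m$. By Theorem \ref{adjoint} and the exactness
of $\mu_m$-invariants, the map
\begin{equation}
\label{twisted}
\iota^*\colon H^*(\cY,M)\arrow H^*(\cK,M)
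\end{equation}
is an isomorphism for every vector bundle $M$ pulled back from $B\mu_m$.

The morphism $\cK\arrow B\mu_m$ is a finite tower
$$\cK=\cZ_n\arrow\cdots\arrow\cZ_1\arrow \cZ_0=B\mu_m$$
in which each step is a gerbe banded by such a bundle $M$, or a torsor
under one. Indeed, let $U_a\subset U$ be generated by the root subgroups
of height at most $-a$. Then $U_a/U_{a+1}\cong\h(-a)$ is central
in $U/U_{a+1}$, and $\mu_m$ acts linearly on it. So the stacks
$B((U/U_a)\rtimes\mu_m)$ form a tower of gerbes from $B\mu_m$
up to $B(U\rtimes\mu_m)$. Next, $U$ acts trivially
on $\h(\leq -a)/\h(\leq -a-1)$. So the quotients of the affine spaces
$S/\h(\leq -a)$ by $U\rtimes\mu_m$ form a tower of torsors
from $B(U\rtimes\mu_m)$ up to $\cK$.

Let $p_a\colon \cK\arrow\cZ_a$ be the projection. We construct
morphisms $f_a\colon\cY\arrow\cZ_a$ over $B\mu_m$, together with isomorphisms
$f_a\iota\cong p_a$, by induction on $a$. Given $f_a$, pull back the gerbe
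or torsor $\cZ_{a+1}\arrow\cZ_a$ to $\cY$. Over $\cK$ it has a section, given
by $p_{a+1}$. So its class in $H^2(\cY,M)$ or $H^1(\cY,M)$ is zero,
by the injectivity of (\ref{twisted}), and it has a section over $\cY$.
The isomorphism classes of sections form a torsor under $H^1(M)$ for a gerbe,
or under $H^0(M)$ for a torsor. By the surjectivity of (\ref{twisted}), we can
choose the section over $\cY$ so that its restriction to $\cK$ is isomorphic
to the given one. That defines $f_{a+1}$. In the end we get
a left inverse $f_n$ of $\iota$ over $B\mu_m$.

Concretely, $f_n$ consists of a $U$-torsor $P\arrow\h$ with a compatible
action of $(H_{\ad}\times U)\rtimes\mu_m$, and an equivariant morphism
$q\colon P\arrow S$. Here $H_{\ad}$ acts trivially on the target $S$.
The isomorphism from $f_n\iota$ to the identity is a section $s\colon S\arrow P$
of the torsor over $S\subset\h$, such that $qs$ is the identity.
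The section $s$ is equivariant for $\mu_m$ and for the diagonal subgroup
$U\subset H_{\ad}\times U$.

Since $\h$ is affine, vector bundles on $[\h/\mu_m]$ have no higher cohomology.
Using the filtration of $U$ again, it follows that $P\arrow \h$ has a
$\mu_m$-equivariant section. Therefore the fixed scheme $P^{\mu_m}$
is a trivial $U_G$-torsor over $V$. It has a compatible action of $G$,
and $q$ and $s$ restrict to equivariant morphisms
$$S_V\arrow P^{\mu_m}\arrow S_V$$
whose composite is the identity. These data define the left inverse $\kappa$.
A section of $P^{\mu_m}\arrow V$ gives the lift $V\arrow S_V$.
\end{proof}

\section{Hessenberg varieties}

\begin{theorem}
\label{main}
Let $(G,V)$ come from a principal $\Z/m$-grading. Over any commutative
$R_0$-algebra $R$, the restriction
$$H^*(G,O(V))\arrow H^*(U_G,O(S_V))$$
is surjective, and its kernel is killed by $N$. In particular, it is an
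isomorphism of bigraded rings if $m$ is invertible in $R$.
\end{theorem}

To bound the kernel, we enlarge the slice to a linear subspace $W$ that is
stable under a Borel subgroup. This does not change the cohomology,
and it makes the morphism to $[V/G]$ proper. The fibers are Hessenberg
varieties in the sense of Goresky-Kottwitz-MacPherson \cite{GKM}.
We then use a coherent analog of the Becker-Gottlieb transfer.
The statement below is arranged so that it can also be applied
directly to classical examples.

\begin{proposition}
\label{transfer}
Let $G$ be a reductive group over a noetherian subring $R_0$ of $\C$,
with a Borel subgroup $B_G=T_G\ltimes U_G$ and $T_G$ split. Let
$\alpha_1,\ldots,\alpha_l$ be a basis of the character group of $T_G$.
Call a character nonpositive if its coordinates in this basis are all
at most 0. Let $V$ be a finitely generated projective $G$-module, and let
$$W=R_0e_1\oplus\cdots\oplus R_0e_l\oplus W_0$$
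be a $B_G$-submodule which is a summand of $V$ as an $R_0$-module.
Suppose that $e_i$ has weight $\alpha_i$, that $W_0$ is $T_G$-stable,
and that all weights of $W_0$ and of $\Lie U_G$ are nonpositive.

Then $S_V:=e_1+\cdots+e_l+W_0$ is $U_G$-stable. Let $F$ be a general fiber
over $\C$ of the morphism $\pi\colon G\times^{B_G}W\arrow V$.
Over any $R_0$-algebra $R$, the kernel of
$$H^*(G,O(V))\arrow H^*(U_G,O(S_V))$$
is killed by $\chi(F,O_F)$.
\end{proposition}

\begin{proof}
The group $U_G$ changes a weight vector by terms whose weights differ from
its weight by nonzero nonpositive characters. For a weight vector in $W$,
none of those terms can have weight $\alpha_j$. So they lie in $W_0$,
and $S_V$ is $U_G$-stable. Now factor the restriction as
$$H^*(G,O(V))\arrow H^*(B_G,O(W))\arrow H^*(U_G,O(S_V)).$$

We claim that the second map is an isomorphism. Its source is computed
by the complex with terms $O(U_G^n\times W)^{T_G}$. Write
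$$O(U_G^n\times W)=A_n[x_1,\ldots,x_l],$$
where $A_n=O(U_G^n\times W_0)$ and $x_i$ is the coordinate dual to $e_i$.
Thus $x_i$ has weight $-\alpha_i$. Every weight of $A_n$ has the form
$\sum c_i\alpha_i$ with all $c_i\geq 0$. For an element $f$ of $A_n$ of that
weight, there is exactly one monomial in $x_1,\ldots,x_l$ whose product
with $f$ has weight zero, namely $\prod x_i^{c_i}$. So setting all $x_i$
equal to 1 is a bijection
$$O(U_G^n\times W)^{T_G}\arrow A_n=O(U_G^n\times S_V).$$
This proves the claim.

For the first map, note that $\pi$ is a projective morphism between smooth
$R_0$-schemes. So $\cA=R\pi_*O$ is a perfect complex on $[V/G]$,
and its formation commutes with base change to $R$. Its rank is constant,
since $V$ is connected over $R_0$, and so the rank is $\chi(F,O_F)$.
The first map is induced by the unit $O\arrow\cA$ of the algebra $\cA$.
The product on $\cA$ gives a map $\cA\arrow R\mathcal{H}om(\cA,\cA)$,
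which we follow by the trace. The composite
$$O\arrow\cA\arrow R\mathcal{H}om(\cA,\cA)\arrow O$$
is the trace of the identity of $\cA$, which is its rank. So $\chi(F,O_F)$
kills the kernel of the first map.
\end{proof}

For a principal grading, take $W=V(\leq 1)$ and $W_0=V(\leq 0)$.
The torus $T_{\ad}$ is a product of copies of $G_m$ indexed by the simple
roots, and $\vartheta$ permutes the factors. So the restrictions
$\alpha_1,\ldots,\alpha_l$ of the simple roots, one from each
$\vartheta$-orbit, form a basis of the character group of $T_G$. The module
$V(1)=\h(1)^{\vartheta}$ has a basis $e_1,\ldots,e_l$, where $e_i$ is the sum
of the $e_{\alpha}$ over the $i$th orbit. Also $e=e_1+\cdots+e_l$.
Thus Proposition \ref{transfer} applies.

\begin{lemma}
\label{components}
For a principal $\Z/m$-grading, $\chi(F,O_F)=N$, and every prime
factor of $N$ divides $m$.
\end{lemma}

\begin{proof}
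We work over $\C$. Complete $e$ to an $\mathfrak{sl}(2)$-triple with $f$
in $\h(-1)$, and let $\Sigma=e+\h^f$, where $\h^f$ is the centralizer of $f$.
We use the following results of Kostant \cite{Kostant63},
\cite[Theorem 1.2]{Kostant78}. The action map $U\times\Sigma\arrow S$
is an isomorphism. The elements of $\Sigma$ are regular, and no two
of them are conjugate. The centralizer in $H_{\ad}$ of a regular element
of $\h$ is connected and commutative.

The element $f$ is unique, hence fixed by $\vartheta$. So $\Sigma$ is stable
under the action $z^{-1}\theta(z)$ of $\mu_m$. Taking fixed points gives
$U_G\times\Sigma_V\cong S_V$, where $\Sigma_V=\Sigma\cap V$.
Let $W^{\circ}\subset W$ be the open set where all $x_i$ are nonzero.
Then $T_G\times S_V\cong W^{\circ}$, and hence
$$G\times^{B_G}W^{\circ}\cong G\times\Sigma_V.$$
On this dense open subset, $\pi$ is the action map $G\times\Sigma_V\arrow V$.
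It is dominant, because the decomposition $\h=[\h,e]\oplus\h^f$ gives
$V=[\g,e]\oplus (V\cap\h^f)$.

Let $v$ be a general point of $V$, with stabilizer $A\subset G$.
The fiber $F$ over $v$ is smooth and projective, and its intersection
with $G\times\Sigma_V$ is dense in it. Since the orbit of $v$ meets $\Sigma_V$
in one point, that intersection is isomorphic to $A$. Connected linear algebraic
groups over $\C$ are rational varieties. So $F$ is a disjoint union of $N$
smooth projective rational varieties, and $\chi(F,O_F)=N$.

Let $J$ be the centralizer of $v$ in $H_{\ad}$. It is connected, commutative,
and stable under $\theta$. The image of the norm map
$y\mapsto\prod_{z\in\mu_m}\theta(z)y$ on $J$ is a connected subgroup
of $J^{\theta}$. It contains the $m$th power of every element of $J^{\theta}$.
So $\pi_0(J^{\theta})$ is killed by $m$. Since $A=J^{\theta}\cap G$ is open
in $J^{\theta}$, the group $\pi_0(A)$ is also killed by $m$.
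\end{proof}

\begin{proof}
(Theorem \ref{main})
Surjectivity follows from Proposition \ref{retraction}, after base change
to $R$. Proposition \ref{transfer} and Lemma \ref{components} give
the statements about the kernel.
\end{proof}

\section{Vanishing of higher cohomology}

\begin{theorem}
\label{vanishing}
Let $(G,V)$ come from a principal $\Z/m$-grading of $H$. Let $k$ be a field
over $R_0$ in which $N$ is invertible. The following are equivalent over $k$.

(1) $H^i(G,O(V))=0$ for all $i>0$.

(2) $H^1(G,O(V))=0$.

(3) The map $\ad(e)$ is injective on $\Lie U_G$.

\noindent For an inner grading, they are also equivalent to:

(4) The ring $CH^*(H)\otimes k$ has no indecomposable element whose degree
is a positive multiple of $m$.
\end{theorem}

For $m=1$, condition (4) says that $CH^*(H)\otimes k=k$, which means that
the characteristic of $k$ is not a torsion prime for $H$. Kac listed
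the degrees of a minimal set of generators of $CH^*(H)/p$ for all simple groups
\cite{Kac}. For the adjoint exceptional groups they are as follows,
with no generators at other primes.
$$\begin{array}{clll}
 & p=2 & p=3 & p=5\\
G_2 & 3 & & \\
F_4 & 3 & 4 & \\
E_6 & 3 & 1,4 & \\
E_7 & 1,3,5,9 & 4 & \\
E_8 & 3,5,9,15 & 4,10 & 6
\end{array}$$
The next table applies Theorem \ref{vanishing} to some principal inner
gradings \cite{RLYG}. The group $G$ is given up to central isogeny.
The last column lists all the characteristics $p$, not dividing $m$,
in which $H^{>0}(G,O(V))\neq 0$.
$$\begin{array}{cclll}
H & m & G & V & p\\
E_7 & 2 & SL(8) & \Lambda^4k^8 & 3\\
E_8 & 2 & \Spin(16) & \text{half-spin} & 3,5\\
E_8 & 3 & SL(9) & \Lambda^3k^9 & 2,5\\
E_8 & 4 & \Spin(10)\times SL(4) & \text{half-spin}\otimes k^4 & 3\\
E_8 & 5 & SL(5)\times SL(5) & k^5\otimes\Lambda^2k^5 & 2,3
\end{array}$$
In each of these cases, the weights of $V$ have multiplicity one
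and form a single orbit of the Weyl group. So the $G$-stable lattice
in $V_{\Q}$ is unique up to scaling, and $V$ is the usual one.

The link with the Chow ring is the following lemma. The elementary
divisors of $\ad(e)$ were computed case by case by Springer \cite{Springer}.
The uniform argument here is the method of Carrell-Lieberman
and Akyildiz-Carrell \cite{CL, AC}, applied in any characteristic.

\begin{lemma}
\label{chow}
Let $k$ be a field and $i\geq 1$. The kernel of
$\ad(e)\colon\h(-i)\arrow\h(1-i)$ over $k$ has the same dimension as
the space of indecomposables of degree $i$ in $CH^*(H)\otimes k$.
\end{lemma}

\begin{proof}
By Grothendieck, $CH^*(H)$ is the quotient of $CH^*(X)$ by the ideal
generated by the image of $X^*(T)\arrow CH^1(X)$ \cite{Grothendieck}.
Up to sign, the transpose of that homomorphism is the map
$\ad(e)\colon\h(-1)\arrow\t$, which takes the basis of $\h(-1)$ to the simple
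coroots. This proves the lemma for $i=1$.

Let $Z_e\subset X$ be the fiber of $Z$ over $e$, over $k$. It is finite
by Lemma \ref{cover}, and so the Koszul complex $K$ restricts to a resolution
of its structure sheaf, by a sheaf of differential graded algebras on $X$.
Since $H^i(X,\Omega^j)=0$ for $i\neq j$, the ring $O(Z_e)$ has a
$G_m$-stable filtration with associated graded ring
$\oplus_j H^j(X,\Omega^j)$. Because of the twist by $O(-j)$ in $K$,
the $j$th quotient is homogeneous of degree $j$ for the action of $G_m$.
So that action splits the filtration, and we have isomorphisms of graded rings
$$O(Z_e)\cong\oplus_j H^j(X,\Omega^j)\cong CH^*(X)\otimes k.$$
The second one is the cycle map \cite[Proposition 8.1]{Totaro}.

By Lemma \ref{cover}, $Z_e$ is the scheme of $u$ in $U$ with $\Ad(u^{-1})e$
in $e+\t$. Its tangent space at $1$ is the space of $y$ in $\Lie U$
with $[y,e]\in\t$. For $i\geq 2$, the part of this space of weight $i$
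is the kernel of $\ad(e)$ on $\h(-i)$. It is dual to the indecomposables
of degree $i$ in $CH^*(X)\otimes k$, and those are the same as in
$CH^*(H)\otimes k$.
\end{proof}

\begin{proof}
(Theorem \ref{vanishing})
By Theorem \ref{main}, we can replace $H^*(G,O(V))$ by $H^*(\cK,O)$, where
$\cK=[S_V/U_G]$. Clearly (1) implies (2).

Assume (2). Since $U_G$ is an iterated extension of additive groups,
every $U_G$-torsor over $\cK$ is trivial. Applying this to $S_V\arrow\cK$
gives an equivariant morphism $S_V\arrow U_G$. So the stabilizer group scheme
of $e$ is trivial. Its Lie algebra is the kernel of $\ad(e)$ on $\Lie U_G$,
and (3) follows.

Assume (3). Choose a complement $L$ to $[\Lie U_G,e]$ in $V(\leq 0)$ which
is graded by height. By Lemma \ref{nakayama}, the action map
$U_G\times (e+L)\arrow S_V$ is an isomorphism. So $\cK$ is the affine
scheme $e+L$, and (1) follows.

For an inner grading, $\Lie U_G$ is the sum of the spaces $\h(-i)$ over the
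positive multiples $i$ of $m$. So (3) is equivalent to (4), by Lemma \ref{chow}.
\end{proof}

\section{Split symmetric spaces}

The principal inner gradings with $m=2$ give new descriptions of the Hodge
cohomology of classifying stacks at odd torsion primes.

\begin{theorem}
\label{symmetric}
Let $H$ be a split simple group whose Weyl group contains $-1$, and let
$(G,V)$ come from its principal inner $\Z/2$-grading. Over any ring in which 2
is invertible, the restriction $H^*(H,O(\h))\arrow H^*(G,O(V))$
is an isomorphism. Hence
$$H^i(BH,\Omega^j)\cong H^{i-j}(G,S^j(V^*)).$$
\end{theorem}

For $H=E_7$ and $H=E_8$, the pairs $(G,V)$ are the first two rows
of the table above.

\begin{proof}
Let $i$ be odd and positive. The exponents of $H$ are odd, because $-1$
is in the Weyl group. So $\h(-i)$ and $\h(1-i)$ have the same rank.
The possible types of $H$ are $A_1$, $B_n$, $C_n$, $D_{2n}$, $G_2$, $F_4$,
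$E_7$, and $E_8$. Only the last three have odd torsion primes, and at those
primes the generators in Kac's table have even degree. By Lemma \ref{chow},
$\ad(e)\colon\h(-i)\arrow\h(1-i)$ is injective modulo every odd prime.
So it is an isomorphism over $\Z[1/2]$.

Let $U'\subset U$ be the product, in some order, of the root subgroups
of odd height. Then multiplication $U'\times U_G\arrow U$ is an isomorphism
of schemes. Since $V$ is the part of $\h$ of odd height,
the previous paragraph and Lemma \ref{nakayama} show that
$U'\times S_V\arrow S$ is an isomorphism over $\Z[1/2]$.
That is, $U\times^{U_G}S_V\cong S$, and so $[S_V/U_G]\cong [S/U]$.
Now apply Theorems \ref{adjoint} and \ref{main}.
\end{proof}

\section{Curves of genus one}
\label{curves}

Let $A=\Spec\Z[a_1,a_2,a_3,a_4,a_6]$ be the space of Weierstrass equations
$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6.$$
Let $\Gamma$ be the group of substitutions $x\mapsto x+r$, $y\mapsto y+sx+t$,
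and put $\cW=[A/\Gamma]$. Give $a_i$ degree $i$, and give $s,r,t$
degrees $1,2,3$. By a theorem of Hopkins and Mahowald, the $E_2$ term of the
Adams-Novikov spectral sequence for $\tmf$ is
$$E_2^{i,2d}=H^i(\cW,O)_d.$$
See \cite{Mathew} for a proof, and \cite{Bauer} for the calculation
of these groups.

\begin{theorem}
\label{genusone}
Let $G_2=SL(2)$, $G_3=SL(3)$, and $G_5=SL(5)\times SL(5)$, acting on
$V_2$, $V_3$, and $V_5$. Let $n$ be 2, 3, or 5. Over any ring in which $n$
is invertible, there is an isomorphism of rings
$$H^*(G_n,O(V_n))\cong H^*(\cW,O).$$
It preserves the cohomological degree. It takes polynomial degree $d$
to degree $2d$, $d$, or $d/5$, respectively.
\end{theorem}

For example, $E_2^{i,2i}\cong\Z/2$ for all $i>0$, generated by the $i$th power
of the Hopf element $\eta$. So $H^i(SL(3),S^i(V_3^*))[1/3]\cong\Z/2$
for all $i>0$. Likewise $H^1(G_5,S^{10}(V_5^*))[1/5]\cong\Z/12$,
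generated by the class that detects the Hopf element $\nu$.

We use some known formulas. Each $V_n$ has $G_n$-invariant polynomials
$c_4$ and $c_6$, which freely generate the ring of invariants over $\Q$.
There is a morphism $A\arrow V_n$ (the Weierstrass model, over $\Z[1/2]$
if $n=2$) that pulls them back to the usual $c_4$ and $c_6$
\cite[section 4]{Fisher}. There is also a morphism
$$a\colon V_n\arrow A$$
over $\Z$ that pulls the usual $c_4$ and $c_6$ back to these invariants.
It is due to Artin, Rodriguez-Villegas, and Tate for $n=3$ \cite{ARVT};
see \cite[Lemma 2.9]{CFS} for $n=2,3$ and \cite[Theorem 1.1]{Fisher5}
for $n=5$.

Let a smooth affine group scheme $K'$ act on a smooth affine scheme $Y'$,
over a localization of $\Z$. Say that $[Y'/K']$ is an {\it integral model }of
an affine $\Q$-scheme $C$ if the action map $K'\times Y'\arrow Y'\times Y'$
is finite and $[Y'/K']_{\Q}=C$.

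For example, $\cW$ is an integral model of $\Spec\Q[c_4,c_6]$.
Indeed, over $\Q$, each Weierstrass equation is brought to short form
by a unique substitution. Also, the stabilizer of $y^2=x^3$ is defined by
$$2s=3r-s^2=2t=3r^2-2st=r^3-t^2=0.$$
These equations have only the zero solution in any field. So the stabilizer
is finite over $\Z$, and Lemma \ref{nakayama} applies.

The next lemma extends a standard integrality argument for Weierstrass
equations, used for example in the proof of \cite[Theorem 2.10]{CFS}.

\begin{lemma}
\label{rigid}
Let $[Y'/K']$ be an integral model of $C$. Let a smooth affine group
scheme $K$ act on a smooth affine scheme $Y$ over the same base.
Let $\varphi\colon Y\arrow Y'$ be a morphism such that the composite
$Y_{\Q}\arrow C$ is $K$-invariant. Then $\varphi$ extends uniquely
to a morphism of action groupoids. Up to isomorphism, the resulting
morphism $[Y/K]\arrow [Y'/K']$ depends only on the map $Y_{\Q}\arrow C$.
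\end{lemma}

\begin{proof}
Let $\varphi_1$ and $\varphi_2$ be morphisms from a smooth affine scheme $D$
to $Y'$ that give the same map $D_{\Q}\arrow C$. The scheme of pairs $(k,y)$
in $K'\times D$ with $k\varphi_1(y)=\varphi_2(y)$ is finite over $D$,
and it maps isomorphically to $D$ over $\Q$. Since $O(D)$ is integrally
closed in $O(D_{\Q})$, that scheme has a unique section over $D$. In other
words, a unique element of $K'(D)$ takes $\varphi_1$ to $\varphi_2$.

Applying this to the two maps $\varphi(y)$ and $\varphi(ky)$ on $D=K\times Y$
gives a morphism $K\times Y\arrow K'$. It is a cocycle, by uniqueness.
Applying it to $D=Y$ gives the isomorphism between the morphisms
for two choices of $\varphi$. That is compatible with the cocycles,
again by uniqueness.
\end{proof}

\begin{proof}
(Theorem \ref{genusone})
The cases $n=2$ and $n=3$ come from outer gradings of types $A_2$ and $D_4$,
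but it is quicker to apply Proposition \ref{transfer} directly.

Let $n=3$ and $G=SL(3)/\mu_3$. Let the diagonal torus of $SL(3)$ act on the
variables $x,y,z$ by characters $\epsilon_x,\epsilon_y,\epsilon_z$ with sum
zero. Let $U_G=\Gamma$, acting by $x\mapsto x+rz$ and $y\mapsto y+sx+tz$.
Take $e_1=y^2z$ and $e_2=-x^3$. Their weights satisfy
$\alpha_1=\epsilon_y-\epsilon_x$ and $\alpha_1+\alpha_2=\epsilon_x-\epsilon_z$,
and so they form a basis of the root lattice. Let $W_0$ be spanned by
$$xyz,\quad x^2z,\quad yz^2,\quad xz^2,\quad z^3,$$
which have weights
$$0,\quad -\alpha_1,\quad -\alpha_1-\alpha_2,\quad -2\alpha_1-\alpha_2,
\quad -3\alpha_1-2\alpha_2.$$
The weights of $\Lie U_G$ are the middle three of these. So Proposition
\ref{transfer} applies, and the slice is the space $A$ of Weierstrass cubics.
The module $W$ consists of the cubics whose restriction to the line $z=0$
is a multiple of $x^3$. So $F$ is the set of nine flexes of a general cubic
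curve. Therefore the restriction
$$H^*(G,O(V_3))\arrow H^*(\cW,O)$$
is injective when 3 is invertible. By Lemma \ref{rigid}, the morphism $a$
defines a left inverse of $\cW\arrow [V_3/G]$, and so the restriction
is also surjective. Define the grading as in section \ref{notation},
using the cocharacter $\rho$ that pairs to 1 with $\alpha_1$ and $\alpha_2$.
Then the list of weights shows that $a_i$ has degree $i$, as required.

Let $n=2$ and $G=SL(2)/\mu_2$, over $\Z[1/2]$, with $U_G$ acting
by $x\mapsto x+rz$. Take $e_1=x^3z$, whose weight $\alpha_1$ is a root.
Let $W_0$ be spanned by $x^2z^2$, $xz^3$, $z^4$, of weights $0$, $-\alpha_1$,
$-2\alpha_1$. Then $F$ is the set of four roots of a general quartic. So
restriction to the slice is injective. The slice is the space of monic cubic
polynomials in $x$, with coefficients of degrees 1, 2, 3. Completing
the square identifies its quotient by $U_G$ with $\cW$, and those coefficients
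become $a_2$, $a_4$, $a_6$. So degrees are doubled. As before, the morphism $a$
and Lemma \ref{rigid} give surjectivity.

Finally, let $n=5$. Up to a central isogeny, $(G_5,V_5)$ is the pair $(G,V)$
for the principal $\Z/5$-grading of $E_8$. By Theorem \ref{main},
it suffices to identify $\cK=[S_V/U_G]$ with $\cW$ over $\Z$.
The action map of $U_G$ on $S_V$ is finite, by Lemma \ref{cover}.
Over $\Q$, the map $\ad(e)$ is injective on $\Lie U$, and so $\cK_{\Q}$
is an affine scheme, by the proof of Theorem \ref{vanishing}.
By Theorem \ref{main}, its coordinate ring is $O(V_{\Q})^G=\Q[c_4,c_6]$.
Thus $\cK$ and $\cW$ are integral models of the same scheme
$C=\Spec\Q[c_4,c_6]$.

Since $\kappa$ is a left inverse, $\kappa^*$ inverts the restriction
on rings of invariants. So the morphism $V\arrow S_V$ of Proposition
\ref{retraction} commutes with the maps to $C$. The same then holds
for the two composites
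$$A\arrow V\arrow S_V,\qquad S_V\subset V\xrightarrow{\ a\ } A.$$
By Lemma \ref{rigid}, they define morphisms $\cW\arrow\cK$ and $\cK\arrow\cW$,
and both compositions are isomorphic to the identity. So $\cK\cong\cW$.

To compare the gradings, consider the two morphisms $G_m\times S_V\arrow A$
that send $(\lambda,v)$ to $a(\lambda*v)$ and to $\lambda^5\cdot a(v)$.
They give the same map to $C$, because the invariants $c_4$ and $c_6$ of $V_5$
have degrees 20 and 30. By Lemma \ref{rigid}, they define isomorphic morphisms
$G_m\times\cK\arrow\cW$. Hence a class of degree $d$ on $\cW$ pulls back
to a class of degree $5d$ on $\cK$.
\end{proof}

\end{document}
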